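\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\Rs}{R_{\rm sol}}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\G}{\bar{G}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem*{def-non}{Definition}

\begin{document}

\title[The soluble regularity number]{On the soluble regularity number \\ of an almost simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite almost simple group, and let $\Rs(G)$ be the least integer $c$ such that any $c$ soluble subgroups of $G$ have conjugates with trivial intersection. Anagnostopoulou-Merkouri and Burness have conjectured that $\Rs(G) \leqs 5$. We prove this for all but finitely many $G$, with the best possible constant. More precisely, if $|G|$ is large then $\Rs(G) \leqs 3$, apart from an explicit family with socle ${\rm L}_2(q)$ where $\Rs(G)=4$, and we obtain the exact value for every large group of Lie type. We also show that random conjugates almost always work, and we extend the upper bounds to finite groups with large non-abelian composition factors. The proof is probabilistic and rests on new fixed point ratio estimates that hold for arbitrary soluble subgroups.
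\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Intersections of conjugate subgroups are a classical theme in finite group theory. If $H$ is a core-free subgroup of a finite group $G$, then the least number of conjugates of $H$ with trivial intersection is the \emph{base size} $b(G,H)$ of $G$ on the cosets of $H$. Soluble subgroups have received particular attention. Babai, Goodman and Pyber \cite{BGP} showed that a group with a soluble subgroup of index $n$ has a soluble normal subgroup of index at most $n^c$ for an absolute constant $c$ (see Zheng \cite{Zh} for the optimal exponent). In \cite[Problem 17.41]{Kou}, Vdovin proposed the bound $b(G,H) \leqs 5$ for every soluble subgroup $H$ of a group $G$ with trivial soluble radical.

Vdovin \cite{Vdo} reduced his conjecture to a statement about almost simple groups. This statement was verified by Baykalov for alternating and linear groups \cite{Bay17,Bay24} (see \cite{BayT} for unitary and symplectic groups), and by Burness for sporadic groups \cite{Bur23}. More is known when $H$ is a maximal subgroup. Here Burness \cite{Bur21} proved the conjecture and determined the exact base size for every almost simple group. He also showed in \cite[Theorem 6]{Bur21} that if such a group is large, then four random conjugates of $H$ almost always have trivial intersection, and three suffice unless the socle is ${\rm L}_2(q)$ and $H$ is a Borel subgroup.

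In this paper the subgroups need not be maximal, and they need not be conjugate to one another. The following terminology was introduced by Anagnostopoulou-Merkouri and Burness \cite{AB}.

\begin{def-non}
Let $G$ be a finite group with trivial soluble radical. A tuple $(H_1, \ldots, H_c)$ of subgroups is \emph{regular} if $H_1^{g_1} \cap \cdots \cap H_c^{g_c} = 1$ for some $g_j \in G$. The \emph{soluble regularity number} $\Rs(G)$ is the least $c$ such that every $c$-tuple of soluble subgroups of $G$ is regular.
\end{def-non}

Clearly $b(G,H) \leqs \Rs(G)$ for every soluble subgroup $H$, but a bound on these base sizes says nothing about tuples of non-conjugate subgroups. It is conjectured in \cite{AB} that
\begin{equation}\label{e:conj}
\Rs(G) \leqs 5
\end{equation}
for every almost simple group $G$, and the bound $\Rs(G) \leqs 3$ is proved there when the socle is sporadic. (See \cite{BW} for recent work on the regularity of irreducible subgroups of classical groups.) Our first result establishes \eqref{e:conj} for all sufficiently large groups, in a sharp form.

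\begin{theorem}\label{t:main1}
The following hold for all but finitely many finite almost simple groups $G$, where $T$ denotes the socle of $G$.
\begin{itemize}
\item[{\rm (i)}] If $T$ is an alternating group, then $\Rs(G) \leqs 3$.
\item[{\rm (ii)}] If $T$ is a group of Lie type, then $\Rs(G)=3$, unless $T = {\rm L}_2(q)$, $G \ne T$ and $G$ is not sharply $3$-transitive on the projective line, in which case $\Rs(G)=4$.
\end{itemize}
\end{theorem}

\begin{remk}
There are genuine exceptions, since $b(S_8, S_4 \wr S_2)=5$. We do not determine the finite set of exceptions. Thus Theorem \ref{t:main1} reduces \eqref{e:conj} to finitely many groups, but it does not prove the conjecture for those groups.
\end{remk}

The upper bounds come from a statement about random conjugates. Let $T$ be a non-abelian finite simple group. For subgroups $H_1, \ldots, H_c$ of $\Aut(T)$, let $Q(H_1, \ldots, H_c)$ be the probability that $H_1^{t_1} \cap \cdots \cap H_c^{t_c} \ne 1$, where the $t_j$ are independent uniformly random elements of $T$.

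\begin{theorem}\label{t:main2}
Let $\e>0$. If $|T|$ is sufficiently large in terms of $\e$, then the following hold for all soluble subgroups $H_1, \ldots, H_4$ of $\Aut(T)$.
\begin{itemize}
\item[{\rm (i)}] $Q(H_1,H_2,H_3)<\e$, unless $T \cong {\rm L}_2(q)$ and each of $H_1,H_2,H_3$ normalises a Borel subgroup of $T$.
\item[{\rm (ii)}] $Q(H_1,H_2,H_3,H_4)<\e$.
\end{itemize}
\end{theorem}

This removes both the maximality and the conjugacy hypotheses from \cite[Theorem 6]{Bur21}. Next we turn to an arbitrary finite group $G$, with soluble radical ${\rm Rad}(G)$.

\begin{theorem}\label{t:main3}
There are absolute constants $c_0$ and $c_1$ with the following property. Let $G$ be a finite group and let $\mathcal{T}$ be the set of simple factors of the socle of $G/{\rm Rad}(G)$. Then any $c$ soluble subgroups of $G$ have conjugates whose intersection lies in ${\rm Rad}(G)$, where
\begin{itemize}
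\item[{\rm (i)}] $c=3$ if each group in $\mathcal{T}$ has order at least $c_0$ and none is isomorphic to ${\rm L}_2(q)$;
\item[{\rm (ii)}] $c=4$ if each group in $\mathcal{T}$ has order at least $c_0$;
\item[{\rm (iii)}] $c=c_1$ in general.
\end{itemize}
\end{theorem}

Finally, we record an estimate that may be of independent interest. For a non-subspace maximal subgroup $H$ of a classical group, the main theorem of \cite{Bur1} says roughly that $H$ contains at most the square root of the number of elements in any conjugacy class of elements of prime order. The same is true for every soluble subgroup, reducible or not.

\begin{theorem}\label{t:main4}
Let $\e>0$ and let $T$ be a finite simple classical group whose rank is sufficiently large in terms of $\e$. Then
\[
|x^T \cap H| \leqs |x^T|^{\frac{1}{2}+\e}
\]
for every soluble subgroup $H \leqs \Aut(T)$ and every $x \in \Aut(T)$ of prime order.
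\end{theorem}

\begin{remk}
Let us comment on the sharpness of the last two results.
\begin{itemize}
\item[{\rm (a)}] By Theorem \ref{t:main1}, the values $3$ and $4$ in Theorem \ref{t:main3} cannot be reduced. The condition on $\mathcal{T}$ cannot be replaced by a lower bound on $|G/{\rm Rad}(G)|$, since $b(S_5 \wr C_m, S_4 \wr C_m)=5$ for all $m \geqs 2$ (see \cite{Bur21}).
\item[{\rm (b)}] The exponent $\frac{1}{2}$ in Theorem \ref{t:main4} is optimal. Indeed, ${\rm L}_n(q)$ has fewer than $2q^{2n-2}$ transvections, and a Borel subgroup contains at least $q^{n-1}-1$ of them.
\end{itemize}
\end{remk}

We now outline the method. In their work on uniform domination, Burness and Harper \cite{BH} observe that a set of elements dominates the generating graph precisely when every choice of maximal overgroups, one for each element, has trivial intersection. They then bound the probability of failure by a sum, over elements of prime order, of products of fixed point ratios. This extends the approach to base sizes due to Liebeck and Shalev \cite{LSh}, and it allows the subgroups to be non-conjugate. We apply the same estimate to soluble subgroups (see Lemma \ref{l:prob}).

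The difficulty is to supply the fixed point ratios. Passing to maximal overgroups loses too much, because a soluble subgroup may lie only in subspace stabilisers of very large base size. This obstacle is noted in \cite{Bay24}, where constructive arguments are used instead. Our solution is to interpret the sum of the \emph{squares} of the fixed point ratios as the expected order of the intersection of two random conjugates. For a group of Lie type in characteristic $p$, a soluble subgroup is close to a $p$-group, so this expectation is controlled by the Bruhat decomposition. In bounded rank we apply this idea to one coset of a suitable normal subgroup at a time. In large rank it handles all but the smallest classes, and we treat those by a direct count.

Throughout, groups are finite unless they are algebraic groups, which are marked with a bar. We write ${\rm L}_n(q) = {\rm PSL}_n(q)$ and we identify a simple group with its group of inner automorphisms. Our results use the Classification of Finite Simple Groups, but no computer calculations.

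\section{Methods}\label{s:prel}

Here we set up the probabilistic estimates, and we reduce Theorem \ref{t:main3} to almost simple groups. From now on, $T$ is a non-abelian simple group, $A = \Aut(T)$ and $\mathcal{P}$ is the set of elements of prime order in $A$.

\subsection{Probabilistic methods}\label{ss:prob}

For a subset $X \subseteq A$, an element $x \in A$ and an integer $c \geqs 2$, define
\[
f_X(x) = \frac{|x^T \cap X|}{|x^T|}, \qquad \Qh(X,c) = \sum_{x \in \mathcal{P}} f_X(x)^c, \qquad E(X) = \frac{1}{|T|}\sum_{t \in T}|X \cap X^t|.
\]
Thus $f_X(x)$ is the probability that $x \in X^t$ for a random $t \in T$. In particular, if $H$ is a subgroup and $x \in HT$, then $f_H(x)$ is the fixed point ratio of $x$ on the cosets of $H$ in $HT$. Note that $\Qh(X,c)$ decreases as $c$ increases. Moreover, if $X \cap \mathcal{P}$ is covered by subsets $X_i$, then Minkowski's inequality gives
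\begin{equation}\label{e:mink}
\Qh(X,c)^{1/c} \leqs \sum_i \Qh(X_i,c)^{1/c}.
\end{equation}

The first lemma is the form of \cite[Lemma 2.5]{BH} that we need (see also \cite{AB}).

\begin{lem}\label{l:prob}
If $H_1, \ldots, H_c$ are subgroups of $A$, then
\[
Q(H_1, \ldots, H_c) \leqs \sum_{x \in \mathcal{P}} \prod_{j=1}^c f_{H_j}(x) \leqs \prod_{j=1}^c \Qh(H_j,c)^{1/c}.
\]
\end{lem}

\begin{proof}
A non-trivial intersection contains an element of $\mathcal{P}$, and a given $x$ lies in every $H_j^{t_j}$ with probability $\prod_j f_{H_j}(x)$. This gives the first bound, and the second is H\"older's inequality.
\end{proof}

Part (i) of the next lemma is standard (compare \cite[Lemma 2.7]{BH}). Part (ii) is the one that detects large unipotent subgroups.

\begin{lem}\label{l:bd}
Let $X \subseteq A$ and suppose $|x^T| \geqs \beta$ for all $x \in X \cap \mathcal{P}$. Then for all $c \geqs 2$,
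\begin{itemize}
\item[{\rm (i)}] $\Qh(X,c) \leqs |X|^c\beta^{1-c}$;
\item[{\rm (ii)}] $\Qh(X,c) \leqs E(X)^{c/2}\beta^{1-c/2}$.
\end{itemize}
In addition, $|x^T \cap X|^2 \leqs E(X)\,|x^T|$ for all $x \in A$.
\end{lem}

\begin{proof}
By computing the expected sizes of $X^{t_1}$ and $X^{t_1} \cap X^{t_2}$, we get
\[
\sum_{x \in A} f_X(x) = |X|, \qquad \sum_{x \in A} f_X(x)^2 = E(X).
\]
Since $f_X$ is constant on $T$-classes, it follows that $|x^T|f_X(x) \leqs |X|$ and $|x^T|f_X(x)^2 \leqs E(X)$. The latter is the final assertion. For $x \in \mathcal{P}$ we deduce that $f_X(x) \leqs |X|/\beta$ and $f_X(x)^2 \leqs E(X)/\beta$. Inserting these bounds in $c-1$, respectively $c-2$, of the factors of $f_X(x)^c$ yields (i) and (ii).
\end{proof}

\begin{lem}\label{l:bruhat}
Suppose $T$ has a split $BN$-pair in characteristic $p$ with Weyl group $W_0$. Then $E(U) \leqs |W_0|$ for every $p$-subgroup $U$ of $T$.
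\end{lem}

\begin{proof}
We may assume that $U$ is a Sylow $p$-subgroup, with normaliser $B$. If $t \in BwB$ then $|U \cap U^t| = |U \cap U^w|$, while $|BwB| = |B||U|/|U \cap U^w|$. Summing over $w \in W_0$ gives $E(U) = |W_0||B||U|/|T|$. Finally, $|B||U| \leqs |T|$ because $|B||U|$ is the size of the largest double coset.
\end{proof}

\subsection{Reduction to almost simple groups}\label{ss:red}

We adapt the argument of Vdovin \cite{Vdo} to non-conjugate subgroups. It relies on a theorem of Seress \cite{Ser}: the domain of a soluble permutation group can be coloured with five colours so that only the identity preserves every colour.

\begin{lem}\label{l:red}
Let $G$ be a group with ${\rm Rad}(G)=1$ and socle $M = T_1 \times \cdots \times T_k$, where the $T_i$ are simple. Suppose that, for each $i$, whenever $T_i \leqs A_i \leqs \Aut(T_i)$ and $L_1, \ldots, L_c$ are soluble subgroups with $L_jT_i=A_i$, the group $A_i$ has at least five regular orbits on $\prod_j A_i/L_j$. Then $\Rs(G) \leqs c$.
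\end{lem}

\begin{proof}
Let $H_1, \ldots, H_c$ be soluble. We will find conjugates by elements of $M$ with trivial intersection. Any intersection of such conjugates lies in $G_0 = \bigcap_j H_jM$. Replacing $G$ by $G_0$ and $H_j$ by $H_j \cap G_0$, we may assume that $G = H_jM$ for all $j$. In particular, $G/M$ is soluble.

Let $A_i$ and $H_{ij}$ be the groups of automorphisms of $T_i$ induced by $N_G(T_i)$ and $N_{H_j}(T_i)$, so $A_i = H_{ij}T_i$. Set $K_{ij} = H_{ij} \cap T_i$. The soluble group $\prod_i K_{ij}$ contains $H_j \cap M$ and is normalised by $H_j$, and adjoining it to $H_j$ does not change the $H_{ij}$. So we may assume that $H_j \cap M = \prod_i K_{ij}$.

Let $\Omega_{ij}$ be the set of orbits of $\prod_{l \ne i}T_l$ on $G/H_j$. Then $G/H_j = \prod_i \Omega_{ij}$ and $|\Omega_{ij}| = |T_i:K_{ij}| = |A_i:H_{ij}|$. The stabiliser in $N_G(T_i)$ of the orbit containing the coset $H_j$ induces $H_{ij}$ on $T_i$. Comparing indices, it is the full preimage of $H_{ij}$, so $\Omega_{ij} \cong A_i/H_{ij}$ as an $N_G(T_i)$-set.

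Put $\Delta_i = \prod_j \Omega_{ij}$. Then $G$ acts on the disjoint union of the $\Delta_i$, permuting these sets as it permutes the $T_i$, and $\prod_j G/H_j = \prod_i \Delta_i$. By hypothesis, for each $G$-orbit $I$ on $\{1, \ldots, k\}$ we can choose five $G$-orbits on $\bigcup_{i \in I}\Delta_i$, each of which meets $\Delta_i$ in a regular $A_i$-orbit for all $i \in I$. Label them $1, \ldots, 5$.

Now colour $\{1, \ldots, k\}$ using Seress's theorem, and choose $\delta_i \in \Delta_i$ in the orbit labelled by the colour of $i$. An element of $G$ fixing $(\delta_1, \ldots, \delta_k)$ preserves the colours, so it normalises each $T_i$. It then centralises each $T_i$ by regularity, and so it is trivial. The result follows since $M$ is transitive on each $G/H_j$.
\end{proof}

\section{Alternating groups}\label{s:alt}

Let $T=A_n$ with $n \geqs 7$, so $A = S_n$. We use Dixon's theorem \cite{Dix} that a soluble subgroup of $S_n$ has order at most $24^{(n-1)/3} \leqs 3^{n-1}$.

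\begin{lem}\label{l:supp}
For all $n \geqs m \geqs 1$, a soluble subgroup $H \leqs S_n$ has at most $(33\sqrt{n/m})^m$ elements that move exactly $m$ points.
\end{lem}

\begin{proof}
Set $F_H(z) = \sum_{h \in H} z^{|{\rm supp}(h)|}$. Fix $0<z \leqs 1/30$ and let $\phi(n) = 9\sum_{i=1}^{n-1}(3z)^{2i}$. We claim that $F_H(z) \leqs \exp(n\phi(n))$. This is clear if $n=1$, and it follows by induction if $H$ is intransitive.

Otherwise $H \leqs K \wr P$, where $K$ is soluble of degree $a$, and $P$ is soluble and primitive of degree $b = n/a \geqs 2$. Put $w = 3^{a-1}z^a \leqs 1/30$. Then
\[
F_H(z) \leqs \sum_{\pi \in P} F_K(z)^{b-|{\rm supp}(\pi)|}\,(|K|z^a)^{|{\rm supp}(\pi)|} \leqs F_K(z)^bF_P(w).
\]
Since $P$ is an affine group, each non-identity element moves at least $\ell = \max\{2,b/2\}$ points. Also $|P| \leqs 3^b \leqs 9^{\ell}$, so
\[
F_P(w) \leqs 1+(9w)^{\ell} \leqs 1+81w^2 = 1+9(3z)^{2a}.
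\]
By induction, $\log F_H(z) \leqs n\phi(a)+9(3z)^{2a} \leqs n\phi(n)$, as claimed.

As $\phi(n) \leqs 82z^2$, the number of elements in question is at most $z^{-m}\exp(82nz^2)$. Now take $z = \frac{1}{30}\sqrt{m/n}$.
\end{proof}

\begin{prop}\label{p:alt}
If $H \leqs S_n$ is soluble, then $\Qh(H,3) = O(1/n)$ as $n \to \infty$, uniformly in $H$.
\end{prop}

\begin{proof}
If $x$ has prime order $k$ and moves $m$ points, then
\[
|x^T| \geqs \frac{n!}{2(n-m)!\,k^{m/k}(m/k)!} \geqs \frac{1}{2}\left(\frac{n}{e\sqrt{m}}\right)^m.
\]
By Lemmas \ref{l:bd}(i) and \ref{l:supp}, the elements moving $m$ points contribute at most $4(33^3e^2/\sqrt{nm})^m$ to $\Qh(H,3)$. The sum of these terms over $m \geqs 2$ is $O(1/n)$.
\end{proof}

\section{Groups of Lie type of bounded rank}\label{s:bdd}

Fix $r_0$. In this section $T = O^{p'}(\G_{\sigma})$, where $\G$ is a simple adjoint algebraic group of rank $r \leqs r_0$ in characteristic $p$, and $\sigma$ is a Steinberg endomorphism. Define the real number $q>1$ by requiring that some power $\sigma^i$ is a standard $q^i$-Frobenius map. Let $W$ be the Weyl group of $\G$, let $N$ be the number of positive roots and set $d = \dim \G = 2N+r$. Note that $r=1$ corresponds to $T = {\rm L}_2(q)$, and $N \geqs 3r/2$ otherwise. Here \emph{bounded} means bounded in terms of $r_0$, and $o(1)$ refers to $q \to \infty$, uniformly over all other data.

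We will use the following standard facts (see \cite[Chapters 1, 2 and 4]{GLS} and \cite{MT}).
\begin{itemize}
\item[(F1)] We have $|T| = q^{d+o(1)}$, $|T|_p=q^N$ and $|A:T| = q^{o(1)}$. If $\bar{S}$ is a $\sigma$-stable torus of dimension $\ell$, then $(q-1)^{\ell} \leqs |\bar{S}_{\sigma}| \leqs (q+1)^{\ell}$.
\item[(F2)] Each element of $A$ extends to a bijective endomorphism of $\G$ commuting with $\sigma$, and $A$ thereby acts on the set of $\sigma$-stable closed subgroups. An element $x \in A$ of prime order $k$ has one of two types, which depends only on the coset $\G_{\sigma}x$.
\begin{itemize}
\item[(a)] \emph{Algebraic type:} $x$ is induced by an automorphism of order $k$ of the algebraic group $\G$, and $|x^T| = q^{\dim x^{\G}+o(1)}$.
\item[(b)] \emph{Field type:} a generator of $\langle x \rangle$ is induced by a Steinberg endomorphism $\sigma_0$ with $\sigma_0^k=\sigma$, and $|x^T| = q^{d(1-1/k)+o(1)}$.
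\end{itemize}
\item[(F3)] If $1 \ne x \in \G$, then $\dim x^{\G} \geqs 2r$. If $r=2$, then $\dim x^{\G} \geqs 4$ for every element $x$ of algebraic type.
\end{itemize}

Our main result in this section is the following.

\begin{prop}\label{p:bdd}
Let $H \leqs A$ be soluble. Then $|H| \leqs q^{N+r+o(1)}$ and the following hold.
\begin{itemize}
\item[{\rm (i)}] If $r \geqs 2$, or if $r=1$ and $H$ normalises no Borel subgroup of $T$, then $\Qh(H,3) \leqs q^{-1/2+o(1)}$.
\item[{\rm (ii)}] If $r=1$, then $\Qh(H,3) \leqs q^{o(1)}$ and $\Qh(H,4) \leqs q^{-1/2+o(1)}$.
\end{itemize}
\end{prop}

\subsection{Soluble overgroups}\label{ss:over}

We first embed $H$ in a soluble group of a convenient shape.

\begin{lem}\label{l:over}
Let $H \leqs A$ be soluble. Then there exist a $\sigma$-stable parabolic subgroup $\bar{P} = \bar{U}\bar{L}$ (possibly $\bar{P}=\G$), with unipotent radical $\bar{U}$ and $\sigma$-stable Levi factor $\bar{L}$, and a $\sigma$-stable torus $\bar{S}$ with $Z(\bar{L})^0 \leqs \bar{S} \leqs \bar{L}$, such that
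\[
H \leqs U \rtimes Y, \qquad U = \bar{U}_{\sigma},
\]
where $Y \leqs A$ is soluble, normalises $\bar{P}$, $\bar{L}$ and $\bar{S}$, and contains $S = \bar{S}_{\sigma}$ with index $q^{o(1)}$.
\end{lem}

\begin{proof}
Let $\bar{P}$ be minimal among the $\sigma$-stable parabolic subgroups normalised by $H$. Since $U$ acts simply transitively on the $\sigma$-stable Levi factors of $\bar{P}$, we have $UH = U \rtimes Y_1$, where $Y_1 = N_{UH}(\bar{L})$. Set $Y_0 = Y_1 \cap \G_{\sigma} \leqs \bar{L}$.

If $O_p(Y_0) \ne 1$, then the Borel--Tits theorem \cite{BT} gives a proper parabolic subgroup of $\bar{L}$ that is stable under $\sigma$ and $Y_1$. Its product with $\bar{U}$ contradicts the minimality of $\bar{P}$. Hence $O_p(Y_0)=1$.

By Mal'cev's theorem \cite[Theorem 3.6]{Weh}, a soluble linear group has a triangularisable normal subgroup whose index is bounded in terms of the degree. As $O_p(Y_0)=1$, it follows that $Y_0$ has an abelian $p'$-subgroup of bounded index. This subgroup normalises a maximal torus of $\bar{L}$ by \cite[II.5.16]{SS}. So $Y_0$ has a subgroup $D_0$ of bounded index $b$ that lies in a torus of $\bar{L}$.

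Let $D$ be the subgroup generated by the $b!$-th powers of the elements of $Y_0$. Then $D \leqs D_0$ and $D$ is normal in $Y_1$. Since $D_0$ is an abelian group on at most $r$ generators, $|Y_0:D| \leqs b(b!)^r$. Now $\bar{C} = C_{\bar{L}}(D)^0$ is a reductive subgroup of maximal rank, stable under $\sigma$ and $Y_1$, and $D \leqs Z(\bar{C})$. Put $\bar{S} = Z(\bar{C})^0$, which contains $Z(\bar{L})^0$ and has bounded index in $Z(\bar{C})$. Then $|Y_0:Y_0 \cap S|$ is bounded, and $Y = Y_1S$ has the required properties.
\end{proof}

The next lemma shows that an automorphism acting on a torus with a large commutator subgroup must have a large class.

\begin{lem}\label{l:dim}
Let $y$ be an automorphism of finite order of the algebraic group $\G$, normalising a torus $\bar{S}$, and set $\mu = \dim [\bar{S},y]$. Then
\[
\dim y^{\G} \geqs \tfrac{1}{2}\mu(2r-\mu+3).
\]
\end{lem}

\begin{proof}
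Let $\bar{Z} = [\bar{S},y]$ and let $\bar{M} = C_{\G}(\bar{Z})$, a $y$-stable Levi subgroup. Let $\ell$ be the number of positive roots outside $\bar{M}$, so $\dim \G/\bar{M} = 2\ell$. As $y$ has finite order, $C_{\bar{Z}}(y)$ is finite and $y$ fixes no non-trivial character of $\bar{Z}$. The first property gives $\dim C_{\bar{M}}(y) \leqs \dim \bar{M}-\mu$.

By the second property, $y$ permutes the weight spaces of $\bar{Z}$ on ${\rm Lie}(\G)/{\rm Lie}(\bar{M})$ without fixing any of them. So its fixed space there has dimension at most $\ell$. The orbit of the base point of $\G/\bar{M}$ under $C_{\G}(y)$ is fixed pointwise by $y$, so its tangent space lies in this fixed space. Therefore $\dim C_{\G}(y) \leqs \dim \bar{M}-\mu+\ell$, that is, $\dim y^{\G} \geqs \ell+\mu$.

Up to conjugacy, $\bar{M}$ is obtained by deleting at least $\mu$ nodes of the Dynkin diagram. The sum of the simple roots along any path in the diagram is a root. There are $\binom{r+1}{2}-\binom{r-\mu+1}{2}$ paths with an end among $\mu$ given nodes, so $\ell \geqs \frac{1}{2}\mu(2r-\mu+1)$.
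\end{proof}

\subsection{Fixed point ratios}\label{ss:bdd_fpr}

We keep the notation of Lemma \ref{l:over} and set $K = US$. This is a normal subgroup of index $q^{o(1)}$ in $UY$, and $U$ is its unique Sylow $p$-subgroup. By Lemma \ref{l:bruhat}, $E(U) \leqs |W|$. We estimate the contribution of each coset of $K$ separately.

\begin{lem}\label{l:K}
The bounds in {\rm (i)} and {\rm (ii)} of Proposition \ref{p:bdd} hold with $K$ in place of $H$, where in {\rm (i)} the hypothesis for $r=1$ is that $U=1$.
\end{lem}

\begin{proof}
Let $s \in S$. The set $Us \cap (Us)^t$ is empty or a coset of $U \cap U^t$, so $E(Us) \leqs |W|$. Each $x \in Us$ has semisimple part conjugate to $s$. Hence $\dim x^{\G} \geqs 2r$ if $x \ne 1$, and $\dim x^{\G} \geqs 2N$ if $s$ is regular. Moreover, a given $T$-class meets at most $|W|$ of the cosets $Us$, because conjugate elements of a maximal torus are conjugate under $W$. Therefore
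\[
\Qh(K,c) \leqs |W|^{c-1}\sum_{s \in S}\Qh(Us,c).
\]

Embed $\bar{S}$ in a $\sigma$-stable maximal torus. Since $\sigma$ permutes the kernels of the roots, the non-regular elements of $S$ lie in a bounded number of proper $\sigma$-stable closed subgroups of this torus, each with a bounded number of components. So there are at most $q^{r-1+o(1)}$ of them, while $|S| \leqs q^{r+o(1)}$. Lemma \ref{l:bd}(ii) now gives
\[
\Qh(K,c) \leqs q^{r-1-(c-2)r+o(1)}+q^{r-(c-2)N+o(1)}.
\]
This is at most $q^{-1+o(1)}$ if $c=3$ and $r \geqs 2$, or if $c=4$. It is $q^{o(1)}$ if $c=3$ and $r=1$. Finally, if $r=1$ and $U=1$, then Lemma \ref{l:bd}(i) gives $\Qh(K,3) \leqs q^{3-4+o(1)}$.
\end{proof}

\begin{lem}\label{l:coset}
The conclusion of Lemma \ref{l:K} also holds for each coset $Ky \ne K$ in $UY$.
\end{lem}

\begin{proof}
Set $X = Ky \cap \mathcal{P}$, which we may assume is non-empty. The elements of $X$ all have the same type and the same order $k$, namely the order of $Ky$ in $UY/K$. In particular $k \leqs q^{o(1)}$. Projecting an element of $X$ to $Y$, we may assume that $y \in Y$ has order $k$.

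Let $m$ be the number of $s \in S$ with $(sy)^k=1$. These elements form the kernel of the norm map $S \to C_S(y)$, whose image contains the $k$-th powers in $C_S(y)$. Thus
\[
m \leqs k^r|S:C_S(y)|.
\]
The set $X$ is covered by $m$ cosets $Usy$. If $x,x' \in X \cap X^t$ lie in the same one, then $x'x^{-1} \in U \cap K^t = U \cap U^t$. It follows that $E(X) \leqs m|W|$, and $|X| \leqs m$ if $U=1$.

Suppose now that $|S:C_S(y)| \leqs q^{\mu+o(1)}$ and $|x^T| \geqs q^{e-o(1)}$ for all $x \in X$. Then Lemma \ref{l:bd} yields
\begin{equation}\label{e:one}
\Qh(X,3) \leqs q^{(3\mu-e)/2+o(1)}, \qquad \Qh(X,4) \leqs q^{2\mu-e+o(1)},
\end{equation}
and
\begin{equation}\label{e:two}
\Qh(X,3) \leqs q^{3\mu-2e+o(1)} \quad \mbox{if $U=1$.}
\end{equation}

First assume $y$ has field type. Then $C_S(y) = \bar{S}_{\sigma_0}$, so by (F1), applied to both $\sigma$ and $\sigma_0$, we can take $\mu = r(1-1/k)$ and $e = d(1-1/k)$. If $r \geqs 2$ then $d-3r \geqs 2$, so $(3\mu-e)/2 \leqs -1/2$. If $r=1$, then $3\mu-e=0$, $2\mu-e \leqs -1/2$ and $3\mu-2e \leqs -3/2$. These are the required bounds.

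Now assume $y$ has algebraic type. We will show that $\Qh(X,3) \leqs q^{-1/2+o(1)}$ for every $r$, which is sufficient. Since $|S:C_S(y)| = |[S,y]|$, we can take $\mu = \dim [\bar{S},y]$. Let $e \geqs 1$ be the minimum of $\dim x^{\G}$ for $x \in X$. Each $sy$ with $s \in S$ acts on $\bar{S}$ as $y$ does. So if $U=1$, then $e \geqs 2\mu$ by Lemma \ref{l:dim}. In this case $3\mu-2e \leqs -e/2$, and \eqref{e:two} applies.

Finally, suppose $U \ne 1$. Let $\lambda$ be the sum of the coroots of the roots in $\bar{U}$. This is a non-trivial cocharacter of $Z(\bar{L})^0 \leqs \bar{S}$, which is fixed by $y$ and is positive on the roots in $\bar{U}$. Hence $\mu \leqs r-1$. Furthermore, conjugating $x = usy \in X$ by $\lambda(\tau)$ and letting $\tau \to 0$ shows that $sy$ lies in the closure of $x^{\G}$. So Lemma \ref{l:dim} gives
\[
e \geqs \tfrac{1}{2}\mu(2r-\mu+3) \geqs \tfrac{1}{2}\mu(r+4).
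\]
We deduce that $e > 3\mu$. This is clear if $\mu=0$ or $r \geqs 3$, and it follows from (F3) if $(r,\mu)=(2,1)$. As $e$ and $\mu$ are integers, \eqref{e:one} gives the desired bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bdd}]
We have $|H| \leqs |U||S||Y:S| \leqs q^{N+r+o(1)}$. If $r=1$ and $H$ normalises no Borel subgroup of $T$, then $\bar{P}=\G$ and $U=1$. Since $H$ is covered by $q^{o(1)}$ cosets of $K$, the result follows from \eqref{e:mink} and Lemmas \ref{l:K} and \ref{l:coset}.
\end{proof}

\section{Classical groups of large rank}\label{s:cla}

Now let $T$ be a classical group with natural module $V = \mathbb{F}_q^n$ in characteristic $p$. In this section $q$ is always the order of the field of definition of $V$, so it is a square in the unitary case. Odd-dimensional orthogonal groups in characteristic $2$ are viewed as symplectic groups. We assume that $n$ is large, and all implied constants are absolute.

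Set $\delta=1$ if $T$ is linear and $\delta=\frac{1}{2}$ otherwise. In the latter case $V$ carries a non-degenerate alternating, symmetric or hermitian form; for orthogonal groups we use the polarisation of the quadratic form. The terms \emph{isometry}, \emph{totally isotropic} and $\perp$ refer to this form. In the linear case we call every element of ${\rm GL}(V)$ an isometry.

For $x \in {\rm PGL}(V)$, let $\nu(x)$ be the least codimension of an eigenspace of a lift of $x$, taken over the algebraic closure. The known bounds on class sizes (see \cite[Lemma 3.4]{LSh} and \cite[Section 3]{Bur2}, especially Corollary 3.38) show that there is an absolute constant $a>0$ such that, for $x \in \mathcal{P}$,
\begin{equation}\label{e:class}
|x^T| \geqs
\begin{cases}
q^{an^2} & \mbox{if $x \notin {\rm PGL}(V)$,} \\
q^{ans} & \mbox{if $x \in {\rm PGL}(V)$ and $\nu(x)=s$,} \\
q^{2\delta sn-O(s^2)} & \mbox{if, in addition, $s<n/2$.}
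\end{cases}
\end{equation}

\begin{prop}\label{p:cla}
If $n$ is sufficiently large and $H \leqs A$ is soluble, then $\Qh(H,3) \leqs q^{-n/4}$ and $|H| \leqs |T|^{1/2}q^{O(n)}$.
\end{prop}

\subsection{Elements of small support}\label{ss:small}

For a linear map $y$, write $\rk(y)$ for the rank of $y-1$. We begin with completely reducible groups. The bound for primitive groups in the next proof is due to Gluck and Manz \cite{GM}; we include the short argument.

\begin{lem}\label{l:cr}
A completely reducible soluble subgroup $J \leqs {\rm GL}_n(q)$ has at most $(n+1)^{4s}q^{16s^2}$ elements $y$ with $\rk(y) \leqs s$.
\end{lem}

\begin{proof}
First suppose $J$ is irreducible and primitive. We claim that $\rk(y) \geqs n/4$ for all $1 \ne y \in J$. Let $C$ be a maximal abelian normal subgroup. By Clifford's theorem $C$ acts homogeneously, so its non-identity elements have no non-zero fixed vectors. Let $F/C$ be maximal among the abelian normal subgroups of $J/C$ contained in $C_J(C)/C$. Then $Z(F)=C$.

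In fact $C_J(F)=C$. For otherwise $C_J(F)/C$ contains a minimal normal subgroup $F_1/C$ of $J/C$. Then $FF_1/C$ is abelian, so $F_1 \leqs Z(F)=C$, a contradiction. Consequently, if $1 \ne y \in J$ then one of $y$, $[y,g]$ and $[[y,g],h]$ is a non-identity element of $C$ for suitable $g,h \in F$. Taking a commutator at most doubles $\rk$, and the claim follows.

In general, the module is a direct sum of subspaces permuted by $J$, where the stabiliser of each summand acts irreducibly and primitively on it. On the sum of a non-trivial cycle of summands, $y-1$ has rank at least half the dimension. So if $\rk(y) \leqs s$, then $y$ acts as the identity outside a set of summands of total dimension at most $4s$. There are at most $(n+1)^{4s}$ such sets, and at most $q^{16s^2}$ choices for $y$ on each.
\end{proof}

Call a flag of subspaces of $V$ \emph{admissible} if it contains $0$ and $V$ and, when $T$ is not linear, it is closed under $\perp$.

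\begin{lem}\label{l:flag}
Let $0=F_0<F_1<\cdots<F_k=V$ be an admissible flag whose factors have dimension at most $b$. Then at most $n^{2s}q^{\delta s(n+b)+s^2}$ isometries $y$ with $\rk(y)=s$ stabilise this flag.
\end{lem}

\begin{proof}
Let $I$ be the image of $y-1$ and let $I' \leqs V^*$ be the annihilator of its kernel. Both have dimension $s$, and they determine $y$ up to $q^{s^2}$ choices. Write $F_i^0 \leqs V^*$ for the annihilator of $F_i$. For $1 \leqs j \leqs s$, define
\[
a_j = \min\{\dim F_i : \dim (I \cap F_i) \geqs j\}, \qquad a_j' = \min\{\dim F_i^0 : \dim (I' \cap F_i^0) \geqs j\}.
\]
By choosing an adapted basis, we see that at most $q^{\sum_j a_j}$ subspaces $I$ give rise to a given sequence $(a_j)$. The same applies to $I'$.

Since $y-1$ maps $F_i$ into $I \cap F_i$, we have
\[
\dim (I' \cap F_i^0) = s-\dim F_i(y-1) \geqs s-\dim (I \cap F_i).
\]
If $\dim F_i=a_j$, then $\dim (I \cap F_{i-1}) \leqs j-1$ and thus $a'_{s-j+1} \leqs \dim F_{i-1}^0 \leqs n-a_j+b$. Therefore
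\[
\sum_j a_j+\sum_j a_j' \leqs s(n+b).
\]
There are at most $n^{2s}$ choices for the two sequences, so the result follows in the linear case.

In the other cases, the kernel of $y-1$ is $I^{\perp}$. The form identifies $I'$ with $I$ and $F_i^0$ with $F_i^{\perp}$. So $I$ determines $I'$, and $a_j'=a_j$ by admissibility. Hence $\sum_j a_j \leqs s(n+b)/2$, as required.
\end{proof}

Fix a soluble subgroup $H \leqs A$, and let $\widehat{H}$ be the full preimage of $H \cap {\rm PGL}(V)$ in ${\rm GL}(V)$. We choose an admissible $\widehat{H}$-invariant flag $\mathcal{F}$ with completely reducible factors, as follows. In the linear case, take a composition series. Otherwise, let $V_0$ be a maximal $\widehat{H}$-invariant totally isotropic subspace, and take a composition series of $V_0$ together with the orthogonal complements of its terms. The middle factor $V_0^{\perp}/V_0$ has no non-zero totally isotropic submodule. So all of its submodules are non-degenerate, and it is completely reducible.

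Let $J$ be the completely reducible group induced by $\widehat{H}$ on the direct sum of the factors of $\mathcal{F}$. The kernel of the map $\widehat{H} \to J$ is a $p$-group.

\begin{lem}\label{l:count}
Let $1 \leqs s<n/2$, and let $X_s$ be the set of elements $x \in H \cap {\rm PGL}(V)$ with $\nu(x)=s$. Then
\[
|X_s| \leqs q^{\delta sn+O(s^2+s\log n)}.
\]
\end{lem}

\begin{proof}
Let $x \in X_s$. The largest eigenspace of a lift of $x$ is unique, so its eigenvalue lies in $\mathbb{F}_q$. Thus $x$ has a lift $y \in \widehat{H}$ with $\rk(y)=s$. If $T$ is not linear, then $y$ is a similarity whose fixed space is too large to be totally isotropic. So $y$ is an isometry.

The image $z \in J$ of $y$ satisfies $\rk(z) \leqs s$. By Lemma \ref{l:cr}, there are $q^{O(s^2+s\log n)}$ possibilities for $z$. Given $z$, we refine $\mathcal{F}$ to an admissible flag that is stabilised by every isometry in $\widehat{H}$ inducing $z$.

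Let $V'$ be a factor of $\mathcal{F}$, lying below $V_0$ in the non-linear case. Then $V'(z-1)$ has dimension at most $s$, and every subspace of $V'$ containing it is $z$-invariant. So we can refine $V'$ into factors of dimension at most $s$.

In the non-linear case, we also refine the middle factor $V'' = V_0^{\perp}/V_0$. It has a totally isotropic subspace of dimension at least $\frac{1}{2}\dim V''-1$. Intersecting with the fixed space of $z$ gives one of dimension at least $\frac{1}{2}\dim V''-1-s$ that is fixed pointwise by $z$. Insert a complete flag of this subspace, and then adjoin the orthogonal complements of all the terms.

The resulting flag has factors of dimension at most $2s+2$, and we conclude by applying Lemma \ref{l:flag}.
\end{proof}

\subsection{Fixed point ratios}\label{ss:cla_fpr}

\begin{lem}\label{l:E}
We have $|H| \leqs |T|^{1/2}q^{O(n)}$ and $E(H) \leqs q^{O(n\log n)}$.
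\end{lem}

\begin{proof}
By the theorem of P\'alfy and Wolf (see \cite[Theorem 3.5]{MW}), a completely reducible soluble subgroup of ${\rm GL}_n(q)$ has order at most $q^{9n/4}$. Applying this to $J$, and noting that $|A:T| \leqs q^{O(n)}$, we obtain a $p$-subgroup $U \leqs H \cap T$ with $|H:U| \leqs q^{O(n)}$. The first bound follows since $|T|_p \leqs |T|^{1/2}$.

For each $t \in T$ we have $|H \cap H^t| \leqs |H:U|^2|U \cap U^t|$. The Weyl group of $T$ has order at most $2^nn!$, so the second bound follows from Lemma \ref{l:bruhat}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cla}]
Let $X$ be the set of elements of $H \cap \mathcal{P}$ that do not lie in $X_s$ for any $s \leqs n^{2/3}$. By \eqref{e:class}, $|x^T| \geqs q^{an^{5/3}}$ for all $x \in X$. So Lemmas \ref{l:bd}(ii) and \ref{l:E} give
\[
\Qh(X,3) \leqs q^{O(n\log n)-an^{5/3}/2} \leqs q^{-n}
\]
for large $n$. If $1 \leqs s \leqs n^{2/3}$, then \eqref{e:class} and Lemmas \ref{l:bd}(i) and \ref{l:count} give
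\[
\Qh(X_s,3) \leqs q^{3\delta sn-4\delta sn+O(s^2+s\log n)} \leqs q^{-sn/3}
\]
for large $n$. No $T$-class meets two of these sets, so
\[
\Qh(H,3) \leqs q^{-n}+\sum_{s \geqs 1}q^{-sn/3} \leqs q^{-n/4}.
\]
The bound on $|H|$ is part of Lemma \ref{l:E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main4}]
We may assume that $x \in H$. Suppose $x \in X_s$ with $s \leqs n^{2/3}$. Then $|x^T \cap H| \leqs q^{\delta sn(1+o(1))}$ by Lemma \ref{l:count}, while $|x^T| \geqs q^{2\delta sn(1-o(1))}$, as $n \to \infty$. Otherwise $|x^T| \geqs q^{an^{5/3}}$, so $E(H) \leqs |x^T|^{o(1)}$ by Lemma \ref{l:E}, and we apply the final assertion of Lemma \ref{l:bd}.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main2}]
We may ignore the sporadic groups and the Tits group. By Proposition \ref{p:alt}, $\Qh(H,3)<\e$ for all soluble $H \leqs A$ if $T$ is a large alternating group. By Proposition \ref{p:cla}, the same holds for classical groups of rank greater than some $r_0=r_0(\e) \geqs 8$.

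The remaining groups have rank at most $r_0$, so $q \to \infty$ as $|T| \to \infty$. For large $T$, Proposition \ref{p:bdd} gives $\Qh(H,4)<\e$, and also $\Qh(H,3)<\e$ if $T \ne {\rm L}_2(q)$. In view of Lemma \ref{l:prob}, this proves (ii), and it proves (i) when $T \ne {\rm L}_2(q)$.

Finally, if $T={\rm L}_2(q)$ and one of $H_1,H_2,H_3$ normalises no Borel subgroup, then Lemma \ref{l:prob} and both parts of Proposition \ref{p:bdd} give $Q(H_1,H_2,H_3) \leqs q^{-1/6+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main1}]
Let $T$ be large. By Theorem \ref{t:main2}, we have $\Rs(G) \leqs 4$, and $\Rs(G) \leqs 3$ if $T \ne {\rm L}_2(q)$. This proves (i), so assume $T$ is of Lie type.

We claim that $\Rs(G) \geqs 3$. Let $B$ be a Borel subgroup of $T$. Any two Borel subgroups share a Cartan subgroup, so $(B,B)$ is non-regular unless the Cartan subgroups are trivial. In that case $T$ is an untwisted group over $\mathbb{F}_2$. Let $P>B$ be a parabolic subgroup whose Levi factor ${\rm SL}_2(2)$ corresponds to a simple root $\alpha$. Then $P$ is soluble. For each element $w$ of the Weyl group, $B^w$ contains one of the root subgroups for $\pm\alpha$, both of which lie in $P$. By the Bruhat decomposition, $P$ meets every Borel subgroup non-trivially. So $(P,B)$ is non-regular, and the claim follows.

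It remains to consider $T={\rm L}_2(q)$. Set $P_1=N_G(B)$, which is soluble. By Theorem \ref{t:main2}(i), a triple of soluble subgroups is regular unless each of its members lies in a conjugate of $P_1$. Hence $\Rs(G)=3$ if and only if $b(G,P_1) \leqs 3$. By \cite[Remark 4.2]{Bur21}, this holds precisely when $G=T$ or $G$ is sharply $3$-transitive on the projective line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main3}]
We may assume that ${\rm Rad}(G)=1$, and we verify the hypothesis of Lemma \ref{l:red}. Let $T \leqs A_0 \leqs A$, and let $L_1, \ldots, L_c$ be soluble subgroups with $L_jT=A_0$. Put $\Delta = \prod_j A_0/L_j$. The proportion of points of $\Delta$ that lie in regular orbits is $1-Q(L_1, \ldots, L_c)$. So it suffices to show that
\begin{equation}\label{e:goal}
Q(L_1, \ldots, L_c) \leqs \tfrac{1}{2} \quad \mbox{and} \quad |\Delta| \geqs 10|A|.
\end{equation}

Suppose $|T| \to \infty$, so $|A| = |T|^{1+o(1)}$. By Dixon's bound and Propositions \ref{p:bdd} and \ref{p:cla}, we have $|L_j| \leqs |T|^{5/8+o(1)}$ if $T \ne {\rm L}_2(q)$, and $|L_j| \leqs |T|^{2/3+o(1)}$ in all cases. Thus $|\Delta| \geqs |T|^{9/8-o(1)}$ if $c \geqs 3$ and $T \ne {\rm L}_2(q)$, while $|\Delta| \geqs |T|^{4/3-o(1)}$ if $c \geqs 4$. Together with Theorem \ref{t:main2}, this gives \eqref{e:goal} in these cases whenever $|T| \geqs c_0$, for a suitable constant $c_0$. Parts (i) and (ii) follow.

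Now suppose $|T|<c_0$. If $1 \ne x \in A$, then $\langle x^T \rangle$ contains $T$, so $x^T \not\subseteq L_j$ and $f_{L_j}(x) \leqs 1-1/|T|$. By Lemma \ref{l:prob},
\[
Q(L_1, \ldots, L_c) \leqs |A|(1-1/|T|)^c,
\]
and clearly $|\Delta| \geqs 2^c$. There are only finitely many such $T$, so \eqref{e:goal} holds for all of them with a single value $c=c_1 \geqs 4$. This proves (iii).
\end{proof}

\end{document}
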